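\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\O{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\title{On Ulrich twisted tangent bundles and the nef value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Lopez and Raychaudhury on $n$-dimensional varieties $X\subseteq\P^N$ with $T_X(k)$ Ulrich. The main step is that $K_X+(n-k-1)H$ is nef whenever $k\ge1$ and $n\ge 2k+1$. We obtain it by restricting to lines and conics, and it replaces most of the case analysis for $k=1,2$.
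\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth irreducible complex variety $X\subseteq\P^N$ of dimension $n\ge1$, with hyperplane divisor $H$. A vector bundle $\E$ on $X$ is \emph{Ulrich} if $\E(-1),\dots,\E(-n)$ have no cohomology (see \cite{es,b}). The bundles naturally attached to $X$ seldom have this property. For instance, $T_X$ is Ulrich only for $(\P^1,\O_{\P^1}(3))$ and $(\P^2,\O_{\P^2}(2))$. This was shown in \cite{bmpt}, and short proofs are in \cite{c,lr}; exterior powers of $T_X$ are studied in \cite{tw}.

The twists $T_X(k)$, $k\in\mathbb Z$, were investigated by Lopez and Raychaudhury \cite{lr}, who proved Theorems \ref{curves}--\ref{k2} below. Our aim is to reach these results by a simpler route. The first two bound $k$.

\begin{bthm}\label{curves}
Suppose that $X$ is a curve of genus $g$ and that $T_X(k)$ is Ulrich. Then
\[
k\le\frac{\sqrt{8g+1}-1}{2},
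\]
with equality exactly in the following cases:
\begin{itemize}
\item[(a)] $k\ge0$ is even and $X$ has type $(\frac k2+1,k+2)$ on a smooth quadric surface;
\item[(b)] $k=2$ and $X$ lies on a smooth cubic surface, in one of the classes \eqref{classes}.
\end{itemize}
Conversely, $T_X(k)$ is Ulrich for all smooth curves as in {\rm(a)} or {\rm(b)}. For a curve with general moduli, $T_X(k)$ can be Ulrich only if $k\le4$.
\end{bthm}

\begin{bthm}\label{bound}
If $2\le n\le12$ and $T_X(k)$ is Ulrich, then $k\le n+1$.
\end{bthm}

The other two, which take up most of \cite{lr}, concern $k=1$ and $k=2$.

\begin{bthm}\label{k1}
The bundle $T_X(1)$ is Ulrich precisely when $X$ is a Del Pezzo surface of degree $5$ and $H=-2K_X$.
\end{bthm}

\begin{bthm}\label{k2}
If $n\ge4$, then $T_X(2)$ is never Ulrich.
\end{bthm}

The only proofs of Theorems \ref{k1} and \ref{k2} that we know of are the original ones. They go through the special varieties of adjunction theory, up to and beyond the second reduction. They also use Fujita's classification of Del Pezzo fibrations, the Bogomolov--McQuillan theorem, the Bauer--Catanese theorem on rigid surfaces and Totaro's Bott vanishing. We use none of these. Our approach rests on the following statement, which is uniform in $k$.

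\begin{bthm}\label{nef}
If $k\ge1$, $n\ge2k+1$ and $T_X(k)$ is Ulrich, then $K_X+(n-k-1)H$ is nef.
\end{bthm}

The idea is as follows. It is shown in \cite[Lemma 4.6]{lr} that the nef value of $(X,H)$ is at most $n-k+\frac{k}{n+1}$. By looking at lines and conics we find that it is \emph{strictly less} than $n-k$. If it exceeded $n-k-1$, it would not be an integer, so its numerator would be at least $n$. Only three kinds of varieties allow this, and none of them satisfies $\chi(T_X)=0$.

Theorem \ref{nef} quickly gives Theorems \ref{k1} and \ref{k2} for $n>2k$. The two cases with $n=2k$ are treated with the same lemma on lines and conics. Apart from standard facts, we need only the cone theorem, the first step of adjunction theory (Theorem \ref{adj}) and, as in \cite{lr}, Miyaoka's inequality. For curves, Castelnuovo's lemma and the root system $E_6$ replace Halphen's bound and the case analysis on the cubic surface. The proof of Theorem \ref{bound} was already short: we include it for completeness, and it is in substance that of \cite{lr}. No result of \cite{lr} is assumed.

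\section{Notation}

All varieties are complex and projective.

\begin{notation}\leavevmode
\begin{itemize}
\item $X$, $n$, $H$ are as in the introduction, $d=H^n$ and $\F(m)=\F(mH)$.
\item $X_i$ is a general $i$-dimensional linear section of $X$, for $1\le i\le n$. Restrictions of $H$ are again called $H$.
\item $C=X_1$, $S=X_2$, $Y=X_3$, and $g$ is the genus of $C$. Thus $2g-2=K_XH^{n-1}+(n-1)d$.
\item For an ample divisor $L$ on a smooth variety $W$, the \emph{nef value} is
\[
\tau(W,L)=\min\{t\in\mathbb R: K_W+tL\text{ is nef}\}.
\]
\end{itemize}
\end{notation}

On a smooth surface $B$, Riemann--Roch and Noether's formula give
\begin{equation}\label{rr}
\chi(T_B)=2K_B^2-10\chi(\O_B),\qquad \chi(\Omega^1_B)=K_B^2-10\chi(\O_B).
\end{equation}
For a vector bundle $\F$ on any smooth variety $B$, the relative tangent and Euler sequences give
\begin{equation}\label{pb}
\chi(T_{\P(\F)})=\chi(T_B)+\chi(\F\otimes\F^*)-\chi(\O_B).
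\end{equation}

\section{Basic facts on Ulrich bundles}

Everything in this section is known. Item (iv) is a separation lemma of Lopez and Sierra \cite[Lemma 3.2]{ls}. Item (v) is \cite[Prop.~2.1]{a}, and is due to Beauville in Picard rank one.

\begin{lemma}\label{ulr}
An Ulrich bundle $\E$ of rank $r$ on $X$ has the following properties.
\begin{itemize}
\item[(i)] Each $\E_{|X_i}$ is Ulrich, and $\chi(\E(m))=\frac{rd}{n!}(m+1)\cdots(m+n)$.
\item[(ii)] $\E^*(K_X+(n+1)H)$ is Ulrich.
\item[(iii)] $\E$ is globally generated and slope semistable with respect to $H$.
\item[(iv)] If two points $x,y\in X$ span a line not contained in $X$, then $H^0(\E)\to\E_{|x}\oplus\E_{|y}$ is onto.
\item[(v)] If $n=2$, then $8\chi(\O_X)\ge K_X^2-d$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (iii) see \cite[Sect.~3]{b} and \cite[Lemma 2.6, Thm.~2.9]{ch}. Item (ii) is Serre duality.

In (iv), $n$ general hyperplanes through $x$ and $y$ cut a finite scheme $Z$ on $X$. The Koszul complex of $Z$ and the Ulrich condition give $H^0(\E)\cong H^0(\E_{|Z})$, and the claim follows.

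For (v), set $\delta=\frac1rc_1(\E(-1))$. From $\chi(\E(-1)_{|C})=0$ we get $\delta H=g-1$, that is $(2\delta-K_X)H=d$. Hence $(2\delta-K_X)^2\le d$ by the Hodge index theorem. Riemann--Roch and Bogomolov's inequality $\mathrm{ch}_2\le c_1^2/2r$ for semistable bundles now give
\[
0=\tfrac8r\chi(\E(-1))\le 8\chi(\O_X)+(2\delta-K_X)^2-K_X^2\le8\chi(\O_X)+d-K_X^2.\qedhere
\]
\end{proof}

\section{First consequences of $T_X(k)$ Ulrich}

We begin with some elementary conditions, which are variants of those in \cite[Lemmas 4.2 and 4.3]{lr}.

\begin{lemma}\label{basic}
Suppose that $T_X(k)$ is Ulrich.
\begin{itemize}
\item[(i)] $(nk-1)d=(n+2)(g-1)$, and $K_XH^{n-1}=\frac{n(2k-n-1)}{n+2}d$.
\item[(ii)] If $1\le k\le n$, then $\chi(T_X)=0$.
\item[(iii)] $H^i(\O_{X_i}(k+1-i))=0$ for $1\le i\le n-1$.
\item[(iv)] If $n\ge2$, then $2K_S^2+2K_SH+d+(n-12)\chi(\O_S)=\frac12nk(k-1)d$.
\item[(v)] If $n\ge2k$, every nonzero subsheaf of $\Omega^1_X$ has negative $H$-degree. In particular $q(X)=0$, and $q(X_i)=0$ for $i\ge2$.
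\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is Riemann--Roch applied to $\chi(T_X(k-1)_{|C})=0$, and (ii) holds by definition. Next, consider the normal bundle sequences
\begin{equation}\label{normal}
0\to T_{X_i}\to {T_X}_{|X_i}\to\O_{X_i}(1)^{\oplus(n-i)}\to0.
\end{equation}
Since $H^i(T_X(k-i)_{|X_i})=0$ and $\dim X_i=i$, we get (iii). For $i=2$, the twist of \eqref{normal} by $-H$ and Lemma \ref{ulr}(i) give
\[
\chi(T_S(-1))+(n-2)\chi(\O_S)=\tfrac12nk(k-1)d.
\]
This is (iv), because $\chi(T_S(-1))=2K_S^2-10\chi(\O_S)+2K_SH+d$. Finally, if $n\ge2k$, then $\Omega^1_X$ is semistable by Lemma \ref{ulr}(iii) and has negative slope by (i). Together with the Lefschetz theorem this proves (v).
\end{proof}

The next lemma is the key to the cases $k=1,2$.

\begin{lemma}\label{conics}
Suppose that $T_X(k)$ is Ulrich, and let $\Gamma\subseteq X$ be an irreducible curve with $H\Gamma\le2$. Then
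\[
(K_X+(n-k)H)\Gamma>0.
\]
\end{lemma}

\begin{proof}
The curve $\Gamma$ is a line or a smooth conic. Set $L=K_X+(n-k)H$. By Lemma \ref{ulr}(ii) the bundle $\Omega^1_X(L+H)$ is Ulrich, and it surjects onto
\[
\mathcal M=\Omega^1_\Gamma(L+H)\cong\O_{\P^1}(L\Gamma+H\Gamma-2).
\]
If $\Gamma$ is a line, the global generation of $\mathcal M$ gives $L\Gamma\ge1$. If $\Gamma$ is a conic whose plane lies in $X$, it is numerically twice a line, and we are done again. For any other conic, a general secant line is not contained in $X$. Then $\mathcal M$ separates two points by Lemma \ref{ulr}(iv), so $L\Gamma=\deg\mathcal M\ge1$.
\end{proof}

We close the section with the bound on $k$.

\begin{proof}[Proof of Theorem \ref{bound}]
As $n\le12$, Lemma \ref{basic}(iv) and Lemma \ref{ulr}(v), applied on $S$, give
\[
(n+4)K_S^2+16K_SH+20d\ge n(2k-1)^2d.
\]
Set $x=K_SH/d$. Then $K_S^2\le x^2d$ by the Hodge index theorem, and $n(2k-1)=(n+2)x+4$ by Lemma \ref{basic}(i). Therefore
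\[
0\le n\big((n+4)x^2+16x+20\big)-\big((n+2)x+4\big)^2=4\big(n^2+n-(x-n+2)^2\big).
\]
If $k\ge n+2$, then $x-n+2=\frac{n(2k-n-1)}{n+2}\ge n+\frac12$, which contradicts this inequality.
\end{proof}

\section{Curves}

View a smooth cubic surface as a blow-up of $\P^2$ with exceptional curves $e_1,\dots,e_6$, and let $\ell$ be the pull-back of a line. We write $(a;b_1,\dots,b_6)$ for $a\ell-\sum b_ie_i$. Up to the order of the $e_i$, the classes in Theorem \ref{curves} are
\begin{equation}\label{classes}
\begin{gathered}
(4;1,1,1,1,1,1),\quad(5;2,2,2,1,1,1),\quad(6;3,2,2,2,2,1),\\
(7;3,3,3,2,2,2),\quad(8;3,3,3,3,3,3).
\end{gathered}
\end{equation}
All of them have degree $6$ and genus $3$.

\begin{proof}[Proof of Theorem \ref{curves}]
By hypothesis $M=(k-1)H-K_X$ has no cohomology. So neither $M$ nor $2K_X-(k-1)H$ is effective, and $(k-1)d=3(g-1)$. If $g=0$, then either $k=-2$, or $k=0$ and $X$ is a twisted cubic, which has type $(1,2)$ on a smooth quadric. If $g=1$, then $k=1$ and $M=0$, which is impossible.

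Assume now $g\ge2$, so that $k\ge2$. Then $X$ is not a plane curve, for otherwise $M$ would be a multiple of $H$ of degree $g-1>0$. Castelnuovo's lemma and genus bound \cite[Ch.~III, \S2]{acgh} therefore give
\begin{equation}\label{cast}
h^0(iH)-h^0((i-1)H)\ge\min\{d,2i+1\}\ \text{ for } i\ge1,\qquad g\le\tfrac14(d-2)^2.
\end{equation}
The second inequality says that $k-1\le\frac34(d-4)$, so $k+1\le d$. If $X$ has general moduli, the Brill--Noether theorem gives $d\ge\frac34g+3$, whence $k\le4$.

Set $j=\lfloor k/2\rfloor$. Since $2j\ge k-1$ and $2K_X-(k-1)H$ is not effective, $K_X-jH$ is not effective. Riemann--Roch and \eqref{cast} yield
\[
\tfrac13(3j-k+1)d=h^0(jH)\ge1+\sum_{i=1}^j(2i+1)=(j+1)^2.
\]
Thus $d\ge3(j+1)$ if $k=2j$, and $d>3(j+2)$ if $k=2j+1$. In both cases $d\ge\frac32(k+2)$, that is $g\ge\frac12k(k+1)$. This is the stated bound.

Suppose that equality holds. Then $k=2j$, $d=3j+3$, $g=j(2j+1)$ and $h^0(iH)=(i+1)^2$ for $1\le i\le j$. Hence $X$ spans a $\P^3$, and it lies on a quadric if $j\ge2$. A quadric containing $X$ is smooth, because smooth curves of degree $d$ on a quadric cone have genus $\lfloor\frac14(d-2)^2\rfloor>g$ \cite[Ex.~V.2.9]{h}. The values of $d$ and $g$ then force the type $(j+1,2j+2)$, and we are in case (a).

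If $X$ lies on no quadric, then $(k,d,g)=(2,6,3)$. From $h^0(2H)=10$ and $h^1(H)=0$ we see that $\I_{X/\P^3}$ is $3$-regular. So $X$ is cut out by cubics, and a general such cubic $W$ is smooth. The class $\alpha=X+2K_W$ satisfies $\alpha K_W=0$ and $\alpha^2=-2$. It is therefore one of the $72$ roots of $E_6$ \cite[\S8.2]{d}, namely
\[
e_a-e_b,\qquad\pm(\ell-e_a-e_b-e_c),\qquad\pm(2\ell-e_1-\dots-e_6).
\]
Adding $-2K_W=(6;2,2,2,2,2,2)$ gives the list \eqref{classes}.

Conversely, the curves in (a) and (b) have $g=\frac12k(k+1)$, and we must check that $M$ has no cohomology. In case (a), with $k=2j$, this follows from the K\"unneth formula and the sequence
\[
0\to\O_{\P^1\times\P^1}(-1,-2j-3)\to\O_{\P^1\times\P^1}(j,-1)\to\O_X(M)\to0.
\]
In case (b), $M=H-K_X$ has degree $2=g-1$. It is not effective, since a divisor of the form $K_X+P+Q$ is never very ample.
\end{proof}

\section{Surfaces}

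For $k=1$, Lemma \ref{conics} determines the surface and its polarization at the same time.

\begin{thm}\label{surf}
Theorem \ref{k1} holds for $n=2$.
\end{thm}

\begin{proof}
Let $T_X(1)$ be Ulrich. Lemma \ref{basic} gives $(2K_X+H)H=0$, $q(X)=0$ and $\chi(T_X)=0$. Hence $p_g(X)=0$, $\chi(\O_X)=1$ and, by \eqref{rr}, $K_X^2=5$. In particular $X$ is neither $\P^2$ nor a $\P^1$-bundle, so each $K_X$-negative extremal ray is spanned by a $(-1)$-curve $\Gamma$ \cite[Thm.~1.28]{km}. By Lemma \ref{conics} such a curve is not a line, so $(2K_X+H)\Gamma\ge0$. By the cone theorem $2K_X+H$ is nef. Being orthogonal to $H$, it is numerically trivial by the Hodge index theorem. Thus $X$ is a Del Pezzo surface of degree $5$ and $H=-2K_X$.

Conversely, let $X$ be the blow-up of $\P^2$ at four points in general position, and let $H=-2K_X$. No nonzero vector field on $\P^2$ vanishes at these points, so $h^0(T_X)=0$. As $-K_X$ is effective, $h^2(T_X)=h^0(\Omega^1_X(K_X))\le q(X)=0$. Also $\chi(T_X)=0$ by \eqref{rr}, so $T_X$ has no cohomology. The same holds for $T_X(-1)$, whose Serre dual is $\Omega^1_X(-K_X)\cong T_X$. (This use of self-duality is also found in \cite[Sect.~5]{c}.)
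\end{proof}

\section{$T_X(k)$ Ulrich and the nef value}

We need the following classical result of Fujita, Ionescu and Sommese. See \cite[(11.2), (11.7), (11.8)]{f1}, \cite{i} or \cite[\S7.2 and Thm.~7.3.2]{bs}; for the bundle structure in (3), see also \cite[Thm.~14.1.1 and Prop.~3.2.1]{bs}.

\begin{thm}\label{adj}
Let $A$ be an ample divisor on a smooth variety $W$ of dimension $n\ge3$.
\begin{itemize}
\item[(i)] If $K_W+(n-1)A$ is not nef, then $W$ is $\P^n$, a quadric, or a $\P^{n-1}$-bundle over a smooth curve.
\item[(ii)] If $n=4$ and $K_W+3A$ is nef but not ample, then one of the following holds:
\begin{itemize}
\item[(1)] $K_W+3A=0$;
\item[(2)] $W$ is a divisor of relative degree $2$ in a $\P^4$-bundle over a smooth curve;
\item[(3)] $(W,A)=(\P(\F),\O_{\P(\F)}(1))$ for a rank $3$ bundle $\F$ on a smooth surface;
\item[(4)] $W$ is the blow-up of a smooth variety $W'$ at finitely many distinct points, $A$ restricts to $\O_{\P^3}(1)$ on each exceptional divisor, and $K_W+3A$ is the pull-back of an ample divisor on $W'$.
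\end{itemize}
\end{itemize}
\end{thm}

Part (ii) will be used only for $(n,k)=(4,2)$. We apply part (i) through a standard change of polarization (compare \cite[\S1.5]{bs}).

\begin{lemma}\label{numerator}
Let $L$ be an ample divisor on a smooth variety $W$ of dimension $n\ge3$ with $q(W)=0$. Suppose that $\tau(W,L)=u/v$, where $u,v$ are coprime positive integers and $u\ge n$. Then $W$ is $\P^n$, a quadric, or a $\P^{n-1}$-bundle over $\P^1$, and $\chi(T_W)$ equals, respectively,
\[
n^2+2n,\qquad\tfrac12(n+1)(n+2),\qquad n^2+2.
\]
\end{lemma}

\begin{proof}
Choose positive integers $a,b$ with $bv-au=1$ and set $A=aK_W+bL$. Then $vA=a(vK_W+uL)+L$ is ample, while $K_W+uA=b(vK_W+uL)$ is not. So $K_W+(n-1)A$ is not nef and Theorem \ref{adj}(i) applies. In the bundle case the base is $\P^1$, since $q(W)=0$. The values of $\chi(T_W)$ come from the Euler sequence, the normal bundle sequence and \eqref{pb}.
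\end{proof}

\begin{lemma}\label{tau}
Suppose that $T_X(k)$ is Ulrich and $n\ge\max\{3,2k\}$. Then $\tau(X,H)<n-k$.
\end{lemma}

\begin{proof}
We may assume that $\tau=\tau(X,H)$ is positive. By the cone theorem \cite[Thm.~1.24]{km} there is an irreducible curve $\Gamma$ with $(K_X+\tau H)\Gamma=0$ and $-K_X\Gamma\le n+1$. If $H\Gamma\le2$, apply Lemma \ref{conics}. Otherwise $\tau\le\frac{n+1}3<\frac n2\le n-k$.
\end{proof}

The cone theorem also shows that a positive nef value is rational.

\begin{proof}[Proof of Theorem \ref{nef}]
If the assertion fails, Lemma \ref{tau} gives $n-k-1<\tau(X,H)<n-k$. Write $\tau(X,H)=u/v$ in lowest terms. Then $v\ge2$, so $u>2(n-k-1)\ge n-1$. Since $q(X)=0$ by Lemma \ref{basic}(v), Lemma \ref{numerator} gives $\chi(T_X)>0$. This contradicts Lemma \ref{basic}(ii).
\end{proof}

\section{$T_X(1)$ Ulrich}

\begin{proof}[Proof of Theorem \ref{k1}]
By Theorem \ref{surf}, it is enough to show that $T_X(1)$ Ulrich implies $n=2$. If $n=1$, Lemma \ref{basic}(i) gives $g=1$, contradicting $H^0(T_X)=0$.

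Suppose that $n\ge3$. By Theorem \ref{nef} the divisor $K_X+(n-2)H$ is nef, hence so is $K_S$. By Lemma \ref{basic}(iii) and (v) we have $p_g(S)=q(S)=0$ and $H^1(\O_C(1))=0$. Lemma \ref{basic}(i) then gives
\[
g\ge2,\qquad h^0(\O_C(1))=d+1-g=\frac{3d}{n+2},\qquad K_SH=\frac{n-4}{n+2}\,d.
\]
As $h^0(\O_C(1))\ge3$, we get $d\ge n+2$. As $K_S$ is nef, we get $n\ge4$ and $K_SH\ge n-4$. Now Lemma \ref{basic}(iv) reads
\[
12-n=2K_S^2+2K_SH+d\ge2(n-4)+n+2,
\]
so $n=4$. The nef divisor $K_X+2H$ then satisfies $(K_X+2H)H^3=0$, hence it is numerically trivial. Thus $X$ is Fano, and so $K_X+2H$ is linearly trivial. It follows that $K_S=0$, contradicting $p_g(S)=0$.
\end{proof}

\section{$T_X(2)$ Ulrich}

Theorem \ref{nef} covers $n\ge5$. For fourfolds we will prove the same nefness after blowing down some divisors. We first exclude cases (1)--(3) of Theorem \ref{adj}(ii). The argument for (3) is a shortened form of a computation in \cite[Sect.~8]{lr}.

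\begin{lemma}\label{fibr}
Suppose that $n=4$ and $T_X(2)$ is Ulrich, and set $A=K_X+2H$. Then $(X,A)$ is not as in {\rm(1)}, {\rm(2)} or {\rm(3)} of Theorem \ref{adj}{\rm(ii)}.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} we have $q(X)=\chi(T_X)=0$ and
\begin{equation}\label{slope}
(3K_X+2H)H^3=0.
\end{equation}

\noindent\underline{Case (1).} Here $2K_X+3H\equiv0$, against \eqref{slope}.

\smallskip
\noindent\underline{Case (2).} Since $q(X)=0$, we have $X\subset P=\P(\F)$ with $\F$ of rank $5$ on $\P^1$. The direct image of $\O_P(X)$ is $S^2\F\otimes\O_{\P^1}(b)$ for some $b$, so $\chi(\O_P(X))=6\deg\F+15(b+1)$. Moreover $\chi(T_P)=27$ by \eqref{pb}, and $T_P(-X)$ has no cohomology on the fibers. This gives the contradiction
\[
0=\chi(T_X)=\chi({T_P}_{|X})-\chi(\O_X(X))=28-\chi(\O_P(X))\equiv1\pmod3.
\]

\noindent\underline{Case (3).} Let $f:X=\P(\F)\to B$ be the projection. We omit $f^*$ from the notation for classes, and set
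\[
D=\tfrac13c_1(\F),\qquad c=c_2(\F)-3D^2\in\mathbb Q,\qquad\xi=A-D,\qquad M=\tfrac12(D-K_B).
\]
Then $K_X=-3\xi+K_B$ and $H=2\xi+M$. The class $\xi^2$ has degree $1$ on the fibers. By Grothendieck's relation, $\xi^4=-c$ and $\xi^3$ is orthogonal to the divisors coming from $B$. Hence
\[
d=24M^2-16c,\qquad K_BH^3=12K_BM,\qquad K_XH^3=24c-18M^2+12K_BM,
\]
where the products on the right are taken on $B$. So \eqref{slope} gives
\begin{equation}\label{e1}
3M^2=20c+18K_BM,\qquad d=144(c+K_BM).
\end{equation}
Lemma \ref{basic}(v), applied to $f^*\Omega^1_B\subset\Omega^1_X$, gives $K_BM<0$. Therefore $c>0$ by \eqref{e1}. Also $p_g(B)=0$ and $q(B)=q(X)=0$, so $\chi(\O_B)=1$. Since $\chi(\F\otimes\F^*)=9-6c$, formulas \eqref{rr} and \eqref{pb} turn $\chi(T_X)=0$ into
\begin{equation}\label{e2}
K_B^2=1+3c>1.
\end{equation}
Next, $\Omega^1_X(A)$ has no cohomology, being Serre dual to $T_X(-2)$, and $\Omega^1_{X/B}(A)$ has no cohomology on the fibers. Using $\mathrm{ch}(\F)=e^D(3-c[\mathrm{pt}])$ and \eqref{rr}, we find
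\[
0=\chi(\Omega^1_B\otimes\F)=3(D^2+K_B^2-10)-2c.
\]
After substituting $D=K_B+2M$, \eqref{e1} and \eqref{e2}, this becomes $8c+7K_BM=2$. Consequently
\[
7d=144(2-c)=48(7-K_B^2).
\]
So $K_B^2$ is a multiple of $7$ smaller than $7$, contradicting \eqref{e2}.
\end{proof}

We do not try to exclude case (4) directly. Instead we perform the contraction, as is usual in the adjunction theory of fourfolds (see \cite{f2} and \cite[Sect.~4]{fk}).

\begin{lemma}\label{four}
Suppose that $n=4$ and $T_X(2)$ is Ulrich. Then $X$ is the blow-up $\pi:X\to X'$ of a smooth fourfold at $s\ge0$ distinct points, with exceptional divisors $E_1,\dots,E_s$, in such a way that $H=\pi^*H'-2\sum E_i$ and $K_{X'}+H'$ is nef.
\end{lemma}

\begin{proof}
By Lemma \ref{tau} we have $\tau(X,H)<2$. If $\tau(X,H)\ne\frac32$, we take $s=0$ and $(X',H')=(X,H)$.

If $\tau(X,H)=\frac32$, then $A=K_X+2H$ is ample and $K_X+3A=2(2K_X+3H)$ is nef but not ample. By Lemma \ref{fibr} we are in case (4) of Theorem \ref{adj}(ii). Let $\pi:X\to X'$ be the corresponding blow-up, with centers $p_1,\dots,p_s$. As $K_X=\pi^*K_{X'}+3\sum E_i$ and $A_{|E_i}=\O_{\P^3}(1)$, we can write $H=\pi^*H'-2\sum E_i$. If $Z'\subseteq X'$ is a subvariety of dimension $m\ge1$ with strict transform $Z$, then
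\[
(H')^mZ'=H^mZ+2^m\sum\operatorname{mult}_{p_i}Z'>0.
\]
So $H'$ is ample by the Nakai--Moishezon criterion. Moreover $2K_X+3H=\pi^*(2K_{X'}+3H')$, so $2K_{X'}+3H'$ is ample, that is $\tau(X',H')<\frac32$.

In both cases $\tau'=\tau(X',H')$ satisfies $\tau'<2$ and $\tau'\ne\frac32$. Suppose that $\tau'>1$. Then the numerator of $\tau'$ is at least $4$. Since $q(X')=0$, Lemma \ref{numerator} gives $\chi(T_{X'})\in\{24,15,18\}$. On the other hand, the sequence
\[
0\to T_X\to\pi^*T_{X'}\to\bigoplus_iT_{E_i}(E_i)\to0,
\]
together with $\chi(T_X)=0$ and $\chi(T_{\P^3}\otimes\O_{\P^3}(-1))=4$, gives $\chi(T_{X'})=4s$. Hence $X'=\P^4$ and $s=6$. In particular $1<\tau'<\frac32$, which forces $H'=\O_{\P^4}(4)$. But then $d=4^4-6\cdot2^4=160$, whereas $7d=6(g-1)$ by Lemma \ref{basic}(i). This contradiction shows that $\tau'\le1$.
\end{proof}

As in \cite{lr}, we conclude with Miyaoka's inequality on the threefold section. We use it in the following form.

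\begin{thm}[{\cite[Thm.~1.1]{m}}]\label{miy}
Let $Y'$ be a normal threefold with isolated singularities such that $K_{Y'}$ is Cartier and nef, and let $\rho:Y\to Y'$ be a resolution. Then $(3c_2(Y)-K_Y^2)\rho^*L\ge0$ for every ample, hence for every nef, divisor $L$ on $Y'$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{k2}]
Suppose that $T_X(2)$ is Ulrich and let $Y=X_3$. By Lemma \ref{basic}(iii) and (v) we have $H^3(\O_Y)=H^1(\O_Y)=0$, so $\chi(\O_Y)\ge1$.

If $n\ge5$, then $K_Y=(K_X+(n-3)H)_{|Y}$ is nef by Theorem \ref{nef}, and we let $\rho:Y\to Y'$ be the identity.

If $n=4$, take $\pi$ as in Lemma \ref{four} and let $\rho:Y\to Y'=\pi(Y)$ be its restriction. Since $Y$ is general, each $G_i=Y\cap E_i$ is a smooth quadric in $E_i\cong\P^3$. Thus the only singularities of $Y'\in|H'|$ are $s$ ordinary double points. The divisor $K_{Y'}=(K_{X'}+H')_{|Y'}$ is Cartier and nef, and $K_Y=\rho^*K_{Y'}+\sum G_i$. The normal bundle of $G_i$ in $Y$ has type $(-1,-1)$, so
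\[
c_2(Y)G_i=c_2(G_i)+c_1(G_i)c_1(N_{G_i/Y})=4-4=0.
\]

In either case, Riemann--Roch and Theorem \ref{miy} give
\[
-24\chi(\O_Y)=c_2(Y)K_Y=c_2(Y)\rho^*K_{Y'}\ge\tfrac13K_Y^2\,\rho^*K_{Y'}=\tfrac13K_{Y'}^3\ge0,
\]
contradicting $\chi(\O_Y)\ge1$.
\end{proof}

\end{document}
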